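# Combinatorial Intersection Cohomology for Periodic Fans

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Hard Lefschetz theorem for the combinatorial intersection cohomology of complete fans to infinite fans that fill an open convex cone and are periodic under a group $\Gamma$ of linear transformations. The cones need be neither simplicial nor rational, $\Gamma$ need not preserve a lattice, and the convex function need only be invariant up to linear forms. We prove Poincaré duality, the Hard Lefschetz theorem and the Hodge–Riemann relations, and we compute the Betti numbers. This yields Lefschetz inequalities for the generalized $h$-vectors of Delaunay and similar tessellations of tori and of closed hyperbolic or convex projective manifolds.

**Table of Contents**

Introduction
0. Preliminaries
1. Periodic Fans
2. Weights of Pure Sheaves
3. Acyclicity and Poincaré Duality
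4. The Hard Lefschetz Theorem
5. Betti Numbers

References

## Introduction

A complete fan $\Delta$ in an $n$-dimensional real vector space $V$ describes a tessellation of the sphere. Barthel, Brasselet, Fieseler and Kaup [BBFK$_1$], and independently Bressler and Lunts [BreLu$_1$], attached to it a graded vector space $IH(\Delta)$ satisfying Poincaré duality. Theorem 4.6 of [BBFK$_1$] gives the Lefschetz property for strictly convex functions, subject to a vanishing condition. Karu [Ka$_1$] removed that condition and proved the Hodge–Riemann relations. Later work treats projective refinements [Ka$_2$], products of different convex functions [Ca], and functions that are not strictly convex [AHL], [Hu]. As far as fans are concerned, these results deal with finite ones.

Tessellations of other manifolds lead to infinite fans. A Delaunay tessellation of a flat torus lifts to a fan filling an open half-space, and one of a closed hyperbolic manifold lifts to a fan filling the light cone. In both cases there is a strictly convex function, which the fundamental group $\Gamma$ preserves up to linear forms.

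To such a *periodic fan* we attach the space $IH(\Delta,\Gamma)$ of classes of orbit sums of finitely supported sections of the minimal extension sheaf. For a complete fan and the trivial group, it is $IH(\Delta)$. We give linear forms degree 1, so our degree $q$ is degree $2q$ in [BBFK$_1$]. The main result, Theorem 1.5, is the following.

> *The space $IH(\Delta,\Gamma)$ is finite dimensional and satisfies Poincaré duality. If $f$ is a strictly convex conewise linear function that is $\Gamma$-invariant up to linear forms, then*
> $$f^{\,n-2q}\colon IH^q(\Delta,\Gamma)\longrightarrow IH^{n-q}(\Delta,\Gamma)$$
> *is an isomorphism for $2q\le n$, and the Hodge–Riemann relations hold.*

The resulting inequalities for tessellations with arbitrary polytopal cells are given in Corollary 5.3.

Several related results are known. Rational periodic fans define partial resolutions of cusp singularities [Ts] and degenerations of abelian varieties [Mu], to which Saito's theory [Sa] applies. If $\Gamma$ preserves no lattice, no such variety is available, even for simplicial $\Delta$. For simplicial fans in the light cone, the Hodge–Riemann relation in degree $q=1$ is the content of Fillastre's reversed Alexandrov–Fenchel inequality [Fil]. For simplicial manifolds, inequalities like those of Corollary 5.3 follow from work of Novik and Swartz [NoSw] and the generic Lefschetz theorem [Ad], [PaPe]. Generic coordinates give no positivity statement, however, and they are not available for non-simplicial cells.

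Section 1 introduces periodic fans. Section 2 compares the minimal extension sheaf with the piecewise polynomials on a simplicial refinement. It uses Karu's perverse filtration [Ka$_2$], Deligne's canonical splitting [De], and a linearity argument modelled on the Koszul duality of Braden and Lunts [Bra], [BraLu]. Section 3 derives Poincaré duality from the partition complex, cf. [AdYa].

Section 4 proves the main theorem. The simplicial case rests on formal Kähler identities, in the spirit of [Sa] and [GuNa], and on McMullen's passage from links to the whole fan [McM]. The general case follows by computing the sign of one intersection number in two ways. Section 5 computes the Betti numbers.

The theorems of Karu are used here, not reproved. We do not treat fans with non-zero cones in the boundary of the ambient cone. Nor do we settle whether the Lefschetz inequalities hold for complete fans that have no strictly convex function.

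## 0. Preliminaries

**0.A Fans and pure sheaves.** Let $n=\dim V\ge2$, and fix a Lebesgue measure on $V$. Put $A=S(V^*)$ and $\mathfrak m=A^{>0}$. For a graded module $M$, we write $M(-j)$ for $M$ with all degrees raised by $j$. Morphisms have degree zero unless stated otherwise.

A *fan* is a possibly infinite set of pointed polyhedral cones that is closed under taking faces, and in which any two cones meet in a common face. We write $o$ for the zero cone, $\langle\sigma\rangle$ for the fan of faces of $\sigma$, and $\Delta_\tau$ for the transversal fan of $\tau$. The sheaf $\mathcal A$ of conewise polynomial functions has stalks $A_\sigma$.

Sections of a graded sheaf $\mathcal F$ are formed degree by degree. A section has *finite support* if it vanishes on all but finitely many cones. The *costalk* $\mathcal F_{(\sigma,\partial\sigma)}$ is the kernel of $\mathcal F_\sigma\to\mathcal F(\partial\sigma)$. An $\mathcal A$-module is *pure* if all these maps are onto and each $\mathcal F_\sigma$ is finitely generated and free over $A_\sigma$.

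The simple pure sheaf $\mathcal E^\tau$ is supported on the star of $\tau$ and has stalk $A_\tau$ at $\tau$. The minimal extension sheaf is $\mathcal E=\mathcal E^o$. We use the following results of [BBFK$_1$], [BreLu$_1$] and [Ka$_1$]; see also [Bra, §2] and [Ka$_2$].

* **(A1)** Every pure sheaf is a direct sum of sheaves $\mathcal E^\tau(-j)$. Direct images under refinements preserve purity. (The proofs proceed cone by cone along the skeletons, so the fan may be infinite.)
* **(A2)** Let $\tau$ be a proper face of $\sigma$, and put $c=\dim\sigma-\dim\tau$. The stalk $\mathcal E^\tau_\sigma$ is generated in degrees $<c/2$. The costalk $\mathcal E^\tau_{(\sigma,\partial\sigma)}$ is free over $A_\sigma$, lies in $\mathfrak m\mathcal E^\tau_\sigma$, and is generated in degrees $>c/2$. The Hilbert series of $\mathcal E_{(\sigma,\partial\sigma)}$ is $t^{\dim\sigma}g_\sigma(1/t)/(1-t)^{\dim\sigma}$, where $g_\sigma$ is Stanley's $g$-polynomial.
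* **(A3)** If $\Delta_\tau$ is finite and complete, then $\mathcal E^\tau(\Delta)$ is free over $A$, and its reduction modulo $\mathfrak m$ is $IH(\Delta_\tau)$. This is a duality module of degree $n-\dim\tau$, polarized by every strictly convex function in the sense of 0.C.

**0.B Simplicial refinements.** In a simplicial fan $T$, we choose a generator $v$ of each ray and identify cones with sets of generators. Let $x_v$ be the conewise linear function that is $1$ at $v$ and $0$ at the other generators, and put $x_\alpha=\prod_{v\in\alpha}x_v$. A homogeneous section of $\mathcal A$ is a unique, possibly infinite, linear combination of monomials whose supports are cones.

Here $\mathcal E=\mathcal A$, and we write $\mathcal A^\alpha$ for the simple sheaves. Thus $\mathcal A^\alpha(T)$ consists of the conewise polynomial functions on the closed star of $\alpha$, and $x_\alpha\mathcal A\cong\mathcal A^\alpha(-|\alpha|)$.

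For a section $s$ with finite support, Brion's evaluation [Bri] is
$$\int s=\sum_{\dim\beta=n}\frac{s|_\beta}{|\det\beta|\;x_\beta|_\beta}.$$
It is $A$-linear of degree $-n$, and its values are polynomials if every $(n-1)$-cone lies in two $n$-cones. If $T_\alpha$ is finite and complete, then $\int x_\alpha ab$ is, up to a positive factor, the intersection pairing on
$$H_\alpha:=\mathcal A^\alpha(T)/\mathfrak m\mathcal A^\alpha(T)=IH(T_\alpha).$$

Now let $\pi\colon T\to\Delta$ be a simplicial refinement. Write $\pi_*\mathcal A\cong\bigoplus_\sigma\mathcal E^\sigma\otimes K_\sigma$, where $K_\sigma$ is the kernel of the restriction from $\sigma$ to $\partial\sigma$ taken modulo $\mathfrak m$.

* **(B1)** [Ka$_2$] Let $\eta$ be conewise linear on $T$ and strictly convex on the subdivision of each cone of $\Delta$. Then $\eta^s\colon K_\sigma^j\to K_\sigma^{j+s}$ is bijective whenever $s\ge 0$ and $2j+s=\dim\sigma$.
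* **(B2)** [BBFK$_2$], [BreLu$_2$] The sheaves $\mathcal E$ and $\pi_*\mathcal A$ are canonically self-dual. If $\iota\colon\mathcal E\to\pi_*\mathcal A$ satisfies $\iota(1)=1$, then its transpose $\mathrm{pr}\colon\pi_*\mathcal A\to\mathcal E$ satisfies $\mathrm{pr}\circ\iota=\mathrm{id}$. Over every $n$-cone of $\Delta$ one has
$$\int\iota(s)\,b=\int\iota(s)\,\iota(\mathrm{pr}\,b).$$
The intersection pairing $\int\iota(s)\iota(t)$ is independent of $T$ and $\iota$.

**0.C Polarized modules.** A *duality module of degree $m$* is a finite dimensional graded vector space $M$ with a symmetric perfect pairing $M^q\times M^{m-q}\to\mathbf R$. The operators considered on it commute, are self-adjoint and have degree 1.

An operator $f$ has the *Lefschetz property* if $f^{m-2q}\colon M^q\to M^{m-q}$ is bijective for all $2q\le m$. It *polarizes* $M$ if, in addition,
$$(-1)^q\langle x,f^{m-2q}x\rangle>0$$
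for every non-zero $x\in M^q$ that is *primitive*, i.e., satisfies $f^{m-2q+1}x=0$.

Every finite dimensional graded $\mathbf R[f]$-module is a direct sum of strings $x,fx,\dots,f^ex$. We call $2\deg x+e$ the *level* of the string, and let $P_j$ be the span of the strings of level $\le j$. Equivalently, $P_j$ is generated by the homogeneous $x$ with $2\deg x\le j$ and $f^{j-2\deg x+1}x=0$. Hence morphisms of graded $\mathbf R[f]$-modules preserve $P_j$.

* **(C1)** (Descent; [CKS], [Ca]) Suppose that every element of an open convex cone of operators polarizes $M$, and that $N$ lies in the closure of this cone. Then the same cone polarizes $M/\ker N$, which is a duality module of degree $m-1$ under $\langle x,Ny\rangle$.
* **(C2)** (Relative Hodge–Riemann relations; [AHL, §1]) Suppose that $f+\varepsilon\eta$ polarizes $M$ for all small $\varepsilon>0$, and form $P$ with respect to $f$. Then $\eta P_j\subset P_{j+2}$, and $P_i\perp P_j$ for $i+j<2m$. If $x\in P_j\cap M^q$ with $2q\le j\le m$ satisfies
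$$f^{j-2q+1}x=0\qquad\text{and}\qquad\eta^{m-j+1}x\in P_{2m-j+1},$$
then $(-1)^q\langle x,\eta^{m-j}f^{j-2q}x\rangle\ge0$, with equality only if $x\in P_{j-1}$.

## 1. Periodic Fans

Let $\Omega\subset V$ be a non-empty open convex cone, and let $U$ be the largest linear subspace of its closure.

**1.1 Definition.** *A **periodic fan** in $\Omega$ consists of a fan $\Delta$ and a group $\Gamma\subset GL(V)$ preserving it, such that:*

1. *the support of $\Delta$ is $\Omega\cup\{0\}$, and $\Delta$ is locally finite in $\Omega$;*
2. *there are finitely many $\Gamma$-orbits of cones, and non-zero cones have finite stabilizers;*
3. *the elements of $\Gamma$ have determinant $\pm1$ on $V$ and on $V/U$, and the image of $\Gamma$ in $GL(V/U)$ is discrete.*

*A **polarization** is a conewise linear function $f$, strictly convex across every $(n-1)$-cone, such that $\gamma f-f$ is linear for all $\gamma\in\Gamma$.*

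If $U=0$, discreteness follows from the first two conditions. For $\tau\ne o$, the fan $\Delta_\tau$ is finite and complete, and a polarization induces a strictly convex class on it.

**1.2 Examples.** (i) For $\Omega=V$, we obtain the finite complete fans with an action of a finite group.

(ii) Let $\Omega=\mathbf R^{n-1}\times\mathbf R_{>0}$, and let a lattice $\Gamma\subset\mathbf R^{n-1}$ act by $(u,t)\mapsto(u+t\gamma,t)$. The Delaunay tessellation of a $\Gamma$-periodic discrete set spans a periodic fan. Interpolating $|u|^2$ at the vertices gives a polarization.

(iii) Let $\Omega$ contain no line, and let $\Gamma$ be a discrete group of automorphisms of $\Omega$ with determinants $\pm1$ that acts cocompactly on $\Omega/\mathbf R_{>0}$. This covers all closed hyperbolic and properly convex projective manifolds. The Dirichlet domains in the next proof form a polarized periodic fan.

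**1.3 Lemma.** *Let $(\Delta,\Gamma)$ be a periodic fan in $\Omega\ne V$. There exist a $\Gamma$-stable simplicial refinement $\pi\colon T\to\Delta$ and invariant conewise linear functions $\psi,\eta$ on $T$ such that:*

* *$\psi$ is concave and positive on $\Omega$;*
* *$\eta$ is negative on $\Omega$ and strictly convex on the subdivision of each cone of $\Delta$.*

*If $U=0$, then some simplicial periodic fan with the same $\Omega$ and $\Gamma$ has a negative invariant polarization.*

*Proof:* Choose $\xi$ in the interior $\Omega^\vee\subset U^\perp$ of the dual cone. By [Vi], the linear automorphisms of $\Omega^\vee$ act properly on it. Those of determinant $\pm1$ preserve its characteristic function, which tends to infinity at the boundary. So by 1.1(3), every bounded set contains only finitely many points of $\Gamma\xi$.

For compact $Q\subset\Omega$ and $C>0$, the forms in $\Omega^\vee$ that take a value $\le C$ on $Q$ form a bounded set. Therefore
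$$\psi(v):=\min_{\lambda\in\Gamma\xi}\lambda(v)$$
is a finite minimum on each cone of $\Delta$. It is positive, concave and invariant.

Subdivide each cone of $\Delta$ into the domains of linearity of $\psi$. Then subdivide barycentrically, using the sums of the ray generators normalized by $\psi=1$. This gives $T$.

The second step consists of rounds of stellar subdivisions, in order of decreasing dimension. Each round has an invariant relatively strictly convex function, equal to $-1$ at the new generators and to $0$ at the old ones. Add these functions to $-\psi$ with rapidly decreasing positive coefficients. Since there are finitely many orbits, this gives $\eta$ as required.

If $U=0$, the stabilizer of $\xi$ is finite. Hence the Dirichlet domain $\{\psi=\xi\}$ meets only finitely many translates of the cone over any compact $Q\subset\Omega$. By cocompactness it is a polyhedral cone. These domains generate a periodic fan on which $-\psi$ is strictly convex. Applied to that fan, the construction gives a strictly convex $\eta$. ∎

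If $f$ polarizes $\Delta$, then $f+\varepsilon\eta$ polarizes $T$ for all small $\varepsilon>0$.

The sheaf $\mathcal E$ with its section $1$ is unique up to a unique isomorphism (see Lemma 2.1), so $\Gamma$ acts on it. If a section $t$ has finite support, its *orbit sum* $\Sigma t:=\sum_{\gamma\in\Gamma}\gamma t$ is a finite sum on each cone.

**1.4 Definition.** *Put $IH(\Delta):=\mathcal E(\Delta)/\mathfrak m\mathcal E(\Delta)$. The **intersection cohomology** $IH(\Delta,\Gamma)\subset IH(\Delta)$ is the space of classes of orbit sums. In complementary degrees, and with $\iota$ as in (B2), we set*
$$\langle\Sigma s,\Sigma t\rangle:=\sum_{\gamma\in\Gamma}\int\iota(\gamma s)\,\iota(t).$$

Since $\gamma f-f$ is linear, we have $f\,\Sigma t\equiv\Sigma(ft)$ modulo $\mathfrak m\mathcal E(\Delta)$. Thus polarizations act on $IH(\Delta,\Gamma)$.

**1.5 Theorem (Duality and Hard Lefschetz for Periodic Fans).** *Let $(\Delta,\Gamma)$ be a periodic fan.*

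* (i) *$IH(\Delta,\Gamma)$ is a duality module of degree $n$.*
* (ii) *Every polarization $f$ polarizes it. That is, for $2q\le n$ the map $f^{n-2q}\colon IH^q(\Delta,\Gamma)\to IH^{n-q}(\Delta,\Gamma)$ is bijective, and $(-1)^q\langle u,f^{n-2q}u\rangle>0$ for all primitive $u\ne0$ of degree $q$.*

For $\Omega=V$, this is the $\Gamma$-invariant part of Karu's theorem. The other cases are proved in sections 3 and 4.

**From now on we assume $\Omega\ne V$**, and we fix $T,\psi,\eta$ as in Lemma 1.3. The fan is then infinite, so finitely supported sections have no component of degree 0. We normalize the generators of $T$ by $\psi(v)=1$. Then $\Gamma$ permutes the $x_v$, and
$$\sum_vx_v=\psi. \tag{1.5.1}$$
We write $H(T)$ and $H(T,\Gamma)$ for $IH(T)$ and $IH(T,\Gamma)$.

## 2. Weights of Pure Sheaves

We assign to $\mathcal E^\tau(-j)$ the *weight* $w=2j-\dim\tau$. By (A2), a generator of degree $e$ of its stalk or costalk at $\omega$ satisfies
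$$2e\le w+\dim\omega\quad\text{(stalk)},\qquad 2e\ge w+\dim\omega\quad\text{(costalk)}. \tag{2.0.1}$$
Both inequalities are strict unless $\omega=\tau$.

**2.1 Lemma.** *A non-zero morphism from a shifted simple sheaf of weight $w$ to one of weight $w'$ exists only if $w'\le w$. If $w'=w$, the two sheaves coincide and the morphism is a scalar.*

*Proof:* Let $\omega$ be a minimal cone at which the morphism is non-zero. There it maps the stalk into the costalk, so (2.0.1) gives $w'\le w$. Equality forces both sheaves to be the same $\mathcal E^\omega(-j)$. After subtracting a scalar, the morphism vanishes at $\omega$, and the same argument shows that it is zero. ∎

For a pure sheaf $\mathcal F$, the sum $W_w\mathcal F$ of the summands of weight $\le w$ is therefore well defined and preserved by morphisms. In particular $\eta W_w\subset W_{w+2}$ on $\pi_*\mathcal A$. By (B1), $\eta^s$ induces an isomorphism
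$$(W_{-s}/W_{-s-1})(-s)\;\cong\;W_s/W_{s-1}\qquad(s\ge0). \tag{2.1.1}$$

**2.2 Lemma.** *There is a unique morphism $\iota\colon\mathcal E\to\pi_*\mathcal A$ with $\iota(1)=1$ and $\eta^s\iota(\mathcal E)\subset W_{s-1}$ for all $s\ge1$.*

*Proof:* The only summand of $\pi_*\mathcal A$ belonging to the cone $o$ is one copy of $\mathcal E$. Start with its inclusion $\iota$.

Suppose the condition holds for all exponents smaller than $s$. Then $\eta^s\iota$ maps into $W_s$. For $s>1$ this follows from $\eta W_{s-2}\subset W_s$. For $s=1$ it follows from Lemma 2.1, since $\mathcal E(-1)$ is not a summand.

By (2.1.1), there is $\varphi\colon\mathcal E\to W_{-s}$ with $\eta^s\varphi\equiv\eta^s\iota$ modulo $W_{s-1}$. Replace $\iota$ by $\iota-\varphi$. This does not change $\iota(1)$. It preserves the conditions for $t<s$, because $\eta^tW_{-s}\subset W_{t-1}$. The weights are bounded, so the process stops.

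The difference of two solutions maps into $W_{-1}$ by Lemma 2.1. If it maps into $W_{-s}$, then by (2.1.1) it maps into $W_{-s-1}$. Hence it vanishes. ∎

We fix this $\iota$. By uniqueness, $\iota$ and its transpose $\mathrm{pr}$ are $\Gamma$-equivariant. Thus $IH(\Delta)\subset H(T)$ and $IH(\Delta,\Gamma)\subset H(T,\Gamma)$ are direct summands.

On a simplicial fan, each monomial of positive degree is divisible by some $x_v$. The next result is a refinement of that fact for $\mathcal E$.

**2.3 Proposition.** *Every finitely supported section of $\mathcal E$ is a finite sum*
$$\sum_v\mathrm{pr}(x_vb_v)\qquad\text{with}\quad b_v\in(W_{-1}\pi_*\mathcal A^v)(\Delta).$$

*Proof:* The inclusions $x_\alpha\mathcal A\subset x_{\alpha\setminus v}\mathcal A$, with the simplicial signs, define a complex of pure sheaves
$$\mathcal C_p:=\bigoplus_{|\alpha|=p}\pi_*(x_\alpha\mathcal A),\qquad\partial\colon\mathcal C_p\to\mathcal C_{p-1}.$$
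We have to show that $\mathrm{pr}\circ\partial\colon W_1\mathcal C_1\to\mathcal E$ is onto for finitely supported sections.

The stalk and costalk complexes at a cone $\omega$ split according to monomials. A monomial with support $\beta$ contributes the augmented chain complex of the simplex $\beta$, which is acyclic unless $\beta$ is empty. So the stalk complex is a free resolution of $\mathbf R$ over $A_\omega$, and the costalk complex is acyclic for $\omega\ne o$. Both are bounded complexes of free modules. After reduction modulo $\mathfrak m$, we obtain:

* (a) the homology of the reduced stalk complex in position $p$ is $\Lambda^p(\operatorname{span}\omega)^*$, placed in degree $p$;
* (b) the reduced costalk complex is acyclic for $\omega\ne o$.

Fix $\sigma\ne o$ and restrict to $\langle\sigma\rangle$. Split off contractible summands until no component of $\partial$ between simple summands is an isomorphism. The remaining direct summand $\mathcal M_\bullet$ of $\mathcal C_\bullet$ still satisfies (a) and (b).

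*Claim: every summand $\mathcal E^\omega(-j)$ of $\mathcal M_p$ has weight $p$, and $p\ge1$ unless $\omega=o$.*

We use induction on $\dim\omega$. The case $\omega=o$ is clear. For $\omega\ne o$, let $\kappa$ be the generator of such a summand, and call a summand *lower* if it belongs to a proper face of $\omega$.

By minimality, the components of $\partial$ between summands belonging to $\omega$ vanish at $\omega$ modulo $\mathfrak m$. By (A2), the costalk of a lower summand lies in $\mathfrak m$ times its stalk. It follows that $\kappa$ is a cycle in the reduced stalk complex. It also follows that, in the reduced costalk complex, all boundaries lie in the lower summands.

If $\kappa$ is a boundary in the reduced stalk complex, it comes from lower summands of $\mathcal M_{p+1}$. Then (2.0.1) gives $2j<p+1+\dim\omega$. If it is not a boundary, (a) gives $j=p\le\dim\omega$. In both cases
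$$2j\le p+\dim\omega.$$

In the reduced costalk complex, $\kappa$ is not a boundary, so by (b) it is not a cycle. Thus $p\ge1$, and $\partial\kappa$ is a non-zero element of the lower summands of $\mathcal M_{p-1}$. Now (2.0.1) gives $2j>p-1+\dim\omega$. This proves the claim.

Consequently $\mathcal M_1\subset W_1\mathcal C_1$ and $\mathcal M_0\cong\mathcal E$. The restriction of $\mathrm{pr}$ to $\mathcal M_0$ is non-zero at $o$, hence an isomorphism. Since the costalk complex is acyclic, $W_1\mathcal C_1\to\mathcal E$ is onto on the costalks at $\sigma$.

Finally, let $s$ be supported in a finite set $Z\subset\Delta\setminus\{o\}$ that is closed under passing to larger cones. If $\sigma$ is minimal in $Z$, then $s_\sigma$ lies in the costalk. Lift it to the costalk of $W_1\mathcal C_1$, and extend the lift to a section supported on the star of $\sigma$. Subtracting its image from $s$ replaces $Z$ by $Z\setminus\{\sigma\}$. Induction on $|Z|$ ends the proof. ∎

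## 3. Acyclicity and Poincaré Duality

The first result is the counterpart of the freeness theorem [BBFK$_1$, 3.8, 3.9].

**3.1 Proposition.** *For each $k$, the Koszul complex*
$$0\to\Lambda^kV^*\to\Lambda^{k-1}V^*\otimes\mathcal E(\Delta)^1\to\dots\to\mathcal E(\Delta)^k\to IH^k(\Delta)\to0 \tag{3.1.1}$$
*is exact. So is the complex of alternating restrictions*
$$0\to H(T)\to\prod_{|\alpha|=1}H_\alpha\to\dots\to\prod_{|\alpha|=n}H_\alpha\to0. \tag{3.1.2}$$

*Proof:* Consider
$$0\to\mathcal A(T)\to\prod_{|\alpha|=1}\mathcal A^\alpha(T)\to\dots\to\prod_{|\alpha|=n}\mathcal A^\alpha(T)\to0.$$
In each degree, this is a product of complexes indexed by monomials. A monomial with support $\beta$ contributes the augmented cochain complex of the closed star of $\beta$. For $\beta\ne\emptyset$ that star is a cone. For $\beta=\emptyset$ it triangulates the contractible space $\Omega/\mathbf R_{>0}$. So the sequence is exact.

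By (A3), the terms after $\mathcal A(T)$ have no higher Koszul homology with respect to $V^*$. Working from the right, the same holds for all kernels, including $\mathcal A(T)$, and the sequence stays exact modulo $\mathfrak m$. This proves (3.1.2). It also proves (3.1.1), since $\mathcal E(\Delta)$ is a direct summand of $\mathcal A(T)$. ∎

For $u\in H(T)$, we write $u_v$ for its restriction to $H_v$.

*Proof of Theorem 1.5(i):* By (3.1.2), the space $H(T,\Gamma)$ embeds in the finite dimensional space $(\prod_vH_v)^\Gamma$.

The evaluation is $\Gamma$-equivariant because $\Gamma$ preserves volume. Hence the expression in 1.4 is symmetric in $s$ and $t$. It equals $\int\iota(\Sigma s)\iota(t)$, which for degree reasons depends only on the class of $\Sigma s$. So the pairing is well defined, and polarizations are self-adjoint.

Let $0\ne u\in IH^q(\Delta,\Gamma)$. Some $u_v$ is non-zero, so duality on $H_v$ gives $b$ with $\int\iota(u)\,x_vb\ne0$. By (B2), this number is $\langle u,\Sigma\,\mathrm{pr}(x_vb)\rangle$. ∎

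**3.2 The complex of invariant cochains.** Put $C^0:=H(T,\Gamma)$. For $p\ge1$, let $C^p$ be the space of $\Gamma$-invariant alternating families $a_{v_1\dots v_p}\in H_{\{v_1,\dots,v_p\}}$. It is a duality module of degree $n-p$ under
$$\langle a,b\rangle=\sum_{\alpha\bmod\Gamma}\frac1{|\Gamma_\alpha|}\int x_\alpha a_\alpha b_\alpha .$$

Let $d\colon C^p\to C^{p+1}$ be the coboundary of (3.1.2). Define $\delta\colon C^{p+1}\to C^p$, of degree 1, by
$$(\delta a)_{v_1\dots v_p}=\sum_vx_v\,a_{vv_1\dots v_p}.$$
For $a\in C^1$, the class $\delta a$ is the orbit sum of $\sum_{v\bmod\Gamma}|\Gamma_v|^{-1}x_va_v$, so it does lie in $C^0$.

Summing over the orbits of incident pairs of cones shows that $d$ and $\delta$ are adjoint. We have $d^2=0$ and $\delta^2=0$. In $(d\delta a+\delta da)_\alpha$, the terms involving components other than $a_\alpha$ cancel in pairs, and $\sum_vx_va_\alpha$ remains. By (1.5.1),
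$$d\delta+\delta d=\psi. \tag{3.2.1}$$

## 4. The Hard Lefschetz Theorem

We first isolate the linear algebra.

**4.1 Lemma.** *Let $D^0,D^1,\dots$ be duality modules of degrees $m,m-1,\dots$ with an operator $f$. Let $d\colon D^p\to D^{p+1}$ and $\delta\colon D^{p+1}\to D^p$ be adjoint maps of degrees 0 and 1 that commute with $f$. Suppose that, for some $c\in\mathbf R$,*
$$d^2=0,\qquad\delta^2=0,\qquad d\delta+\delta d=cf.$$

* (i) *If $c=0$, if $d$ is injective on $D^0$, and if $f$ polarizes $D^p$ for $p\ge1$, then $f$ polarizes $D^0$.*
* (ii) *If $c<0$ and $f$ polarizes all $D^p$, then $(D^\bullet,d)$ is exact at $D^p$ in each degree $q$ with $2q>m-p$.*

*Proof:* In case (i), we first check the Lefschetz property on $D^0$. Let $u\in D^0$ have degree $q<m/2$, with $f^{m-2q}u=0$. Then $du$ is primitive, and
$$\langle du,f^{m-1-2q}du\rangle=\langle u,f^{m-1-2q}\delta du\rangle=0.$$
Hence $du=0$, and so $u=0$. By duality, $f$ has the Lefschetz property on $D^0$.

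In both cases, $f$ therefore extends to an $\mathfrak{sl}_2$-triple $(f,Y,f^-)$ with $[f,f^-]=Y$. Here $Y$ acts as $2q-(m-p)$ in degree $q$ of $D^p$. Put $S=e^fe^{-f^-}e^f$. For a primitive $x$ with $Yx=-kx$, one has
$$S\Big(\frac{f^jx}{j!}\Big)=(-1)^j\frac{f^{k-j}x}{(k-j)!}.$$
Thus $(x,y):=(-1)^q\langle x,Sy\rangle$ is a non-degenerate symmetric form in each degree $q$. These forms are all positive definite on $D^p$ exactly if $f$ polarizes $D^p$.

Each $\varphi\in\{d,\delta\}$ satisfies $[f,\varphi]=0$ and $[Y,\varphi]=\varphi$. It is thus a highest weight vector of weight 1, so $S^{-1}\varphi S=[f^-,\varphi]$. The adjoints with respect to $(\ ,\ )$ are therefore
$$d^*=[f^-,\delta],\qquad\delta^*=-[f^-,d].$$
Applying $[f^-,\ \cdot\ ]$ to $d\delta+\delta d=cf$ gives
$$dd^*+d^*d=\delta\delta^*+\delta^*\delta-cY. \tag{4.1.1}$$

In case (ii), the right hand side is positive definite where $Y>0$. So the Laplacian of $d$ is invertible there, and $d$ is exact.

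In case (i), we prove $(u,u)\ge0$ on $D^0$ by induction on the degree $q$ of $u$. Since $d$ is injective on $D^0$, the map $\delta\colon D^1\to D^0$ is onto. Since $\delta^2=0$, we may write $u=\delta a$ with $a$ orthogonal to $\delta D^2$ for the definite form on $D^1$. Then $\delta^*a=0$, and (4.1.1) gives
$$(u,u)=(d^*a,d^*a)+(da,da).$$
The element $d^*a\in D^0$ has degree $q-1$, and $da$ lies in $D^2$. Both terms are therefore non-negative. A non-degenerate semidefinite form is definite, so $f$ polarizes $D^0$. ∎

The complex $C^\bullet$ does not satisfy the hypothesis of part (i), because of the term $\psi$ in (3.2.1). We remove that term by treating the convex function $-\psi$ as one further variable $x_v$.

**4.2 Theorem (Simplicial Case).** *Every polarization $\ell$ of $T$ polarizes $H(T,\Gamma)$.*

*Proof:* Put $N=-\psi$. For $k\ge0$, let $C^p_k:=C^p/\ker N^k$, with the pairing $\langle a,N^kb\rangle$. This is a duality module of degree $n-p-k$.

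For $p\ge1$ it is polarized by $\ell$. Indeed, (A3) and repeated use of (C1) polarize each $H_\alpha/\ker N^k$, and this passes to isotypic parts for the finite groups $\Gamma_\alpha$.

We show by descending induction on $k$ that $\ell$ polarizes $C^0_k$. For large $k$ this module is zero. For the induction step, set $C^{-1}=0$ and
$$D^p:=C^p_k\oplus C^{p-1}_{k+1},\qquad\tilde d(a,b):=(da,\,a-db),\qquad\tilde\delta(a,b):=(\delta a+Nb,\,-\delta b).$$
These maps are well defined, adjoint and of square zero. By (3.2.1),
$$\tilde d\tilde\delta+\tilde\delta\tilde d=\psi+N=0.$$

The modules $D^p$ with $p\ge1$ are polarized; for $p=1$ this uses the induction hypothesis. Moreover, $\tilde d$ is injective on $D^0=C^0_k$, since $N^kda=0$ implies $N^ka=0$ by (3.1.2). So Lemma 4.1(i) applies. The case $k=0$ is the theorem. ∎

Now fix a polarization $f$ of $\Delta$. All filtrations $P$ below refer to $f$. By (A3) and Theorem 4.2, statement (C2) applies to each $H_v$ with $m=n-1$, and to $H(T,\Gamma)$ with $m=n$.

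Weights and levels are related by (A3):

$(*)$ *If $\tau\ne o$ and $\mathcal E^\tau(-j)$ has weight $w$, then all strings of $IH(\Delta_\tau)(-j)$ have level $n+w$.*

**4.3 Lemma.** *Let $u\in IH(\Delta)\subset H(T)$ be homogeneous.*

* (i) *For every generator $v$, we have $u_v\in P_{n-1}H_v$ and $\eta u_v\in P_nH_v$.*
* (ii) *If $u\ne0$, then $u_v\notin P_{n-2}H_v$ for some $v$.*
* (iii) *If $u\in IH(\Delta,\Gamma)$, then $\eta u\in IH(\Delta,\Gamma)+P_nH(T,\Gamma)$.*

*Proof:* (i) No summand of $\pi_*\mathcal A^v$ belongs to the cone $o$. By $(*)$, the sections of $W_w\pi_*\mathcal A^v$ therefore map onto $P_{n+w}H_v$. By Lemma 2.1, the composite $\mathcal E\to\pi_*\mathcal A\to\pi_*\mathcal A^v$ maps into $W_{-1}$. By Lemma 2.2, its product with $\eta$ maps into $W_0$.

(ii) By (3.1.2) and duality on the $H_v$, there is a finitely supported $b$ of complementary degree with $\int\iota(u)\,b\ne0$. By (B2), this number depends only on $\mathrm{pr}\,b$. Proposition 2.3 thus lets us take $b=x_vb_v$, with the class of $b_v$ in $P_{n-1}H_v$. But $P_{n-1}H_v$ is orthogonal to $P_{n-2}H_v$.

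(iii) Write $u=\Sigma t$. Then $\eta u$ is the orbit sum of $\eta\,\iota(t)$, a finitely supported section of
$$W_0\pi_*\mathcal A=\iota(\mathcal E)\oplus W_0(\ker\mathrm{pr}).$$
The first component contributes an element of $IH(\Delta,\Gamma)$. The second is a finite sum of sections of summands $\mathcal E^\tau(-j)$ with $\tau\ne o$ and weight $\le0$. For each such summand, orbit sums define a morphism of graded $\mathbf R[f]$-modules $IH(\Delta_\tau)(-j)\to H(T,\Gamma)$. By $(*)$, its image lies in $P_n$. ∎

*Proof of Theorem 1.5(ii):* Write $I=IH(\Delta,\Gamma)$, and $P_j$ for $P_jH(T,\Gamma)$.

*Step 1: the possible levels.* For $2q\le n-1$, the map $f^{n-1-2q}$ is injective in degree $q$ of $P_{n-1}H_v/P_{n-2}H_v$. By Lemma 4.3(i) and (ii), it is injective on $I^q$. So all strings of $I$ have level $\ge n-1$.

Poincaré duality exchanges the levels $j$ and $2n-j$. Hence all strings of $I$ have level $\le n+1$, and $I\subset P_{n+1}$. Using Lemma 4.3(iii) twice, we find
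$$\eta I\subset P_{n+1},\qquad\eta^2I\subset\eta I+\eta P_n\subset P_{n+2}. \tag{4.3.1}$$

*Step 2: the Lefschetz property.* Suppose that $0\ne u\in I^q$, with $2q<n$, satisfies $f^{n-2q}u=0$. Put
$$z:=(-1)^q\langle u,\eta f^{n-1-2q}u\rangle.$$
We have $u\in P_{n-1}$ by the description of $P$ in 0.C, and $\eta^2u\in P_{n+2}$ by (4.3.1). So (C2), applied to $H(T,\Gamma)$ with $j=n-1$, gives $z\ge0$.

On the other hand, $\eta=\sum_v\eta(v)x_v$ gives
$$z=\sum_{v\bmod\Gamma}\frac{\eta(v)}{|\Gamma_v|}\;(-1)^q\int x_v\,f^{n-1-2q}\,u_v^2 .$$
By Lemma 4.3(i), statement (C2) applies to $u_v\in H_v$ with $j=m=n-1$. Hence each number $(-1)^q\int x_vf^{n-1-2q}u_v^2$ is non-negative. By Lemma 4.3(ii), at least one of them is positive. Since all $\eta(v)$ are negative, $z<0$.

This contradiction shows that $f^{n-2q}$ is injective on $I^q$. By duality it is bijective.

*Step 3: the signs.* Let $u\in I^q$ be primitive. Then $u\in P_n$, and $\eta u\in P_{n+1}$ by (4.3.1). Statement (C2) with $j=m=n$ gives $(-1)^q\langle u,f^{n-2q}u\rangle\ge0$. By Step 2, this form is non-degenerate on the primitive subspace, so it is positive definite there. ∎

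## 5. Betti Numbers

For a periodic fan on whose non-zero cones $\Gamma$ acts freely, define numbers $h_k$ by
$$\sum_kh_kt^k:=\sum_{\sigma\ne o\ \bmod\Gamma}t^{\dim\sigma}g_\sigma(1/t)\,(1-t)^{n-\dim\sigma}.$$
They depend only on the combinatorial types of the cells of the closed manifold $(\Omega/\mathbf R_{>0})/\Gamma$. For a complete fan, the same sum with the zero cone included is Stanley's generalized $h$-polynomial [St]. Put
$$b_{j,k}:=\dim H^j(\Gamma;\Lambda^kV^*).$$

**5.1 Theorem (Local-to-Global Formula).** *If $\Gamma$ acts freely on the non-zero cones, then*
$$\dim IH^k(\Delta,\Gamma)=h_k-\sum_{j=0}^{k-1}(-1)^{k-1-j}\,b_{j,k}.$$

*Proof:* Both sides vanish for $k=0$, so let $k\ge1$. We do not use freeness at first.

The group $\Gamma$ permutes the monomials of a given positive degree with finite stabilizers and finitely many orbits. So every invariant section of $\mathcal A$ of positive degree is an orbit sum. Moreover, for $j\ge1$ the modules $\Lambda^{k-j}V^*\otimes\mathcal A(T)^j$ are finite sums of modules coinduced from finite subgroups, hence $\Gamma$-acyclic. Both facts pass to the direct summand $\mathcal E$.

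Thus the terms $L^j:=\Lambda^{k-j}V^*\otimes\mathcal E(\Delta)^j$, $1\le j\le k$, of (3.1.1) are acyclic, and $IH^k(\Delta,\Gamma)$ is the image of $(L^k)^\Gamma$. Dimension shifting shows that the complex
$$0\to(L^1)^\Gamma\to\dots\to(L^k)^\Gamma\to IH^k(\Delta,\Gamma)\to0$$
has cohomology $H^{j-1}(\Gamma;\Lambda^kV^*)$ at $(L^j)^\Gamma$. It also gives, for $i\ge1$,
$$\frac{IH^k(\Delta)^\Gamma}{IH^k(\Delta,\Gamma)}\cong H^k(\Gamma;\Lambda^kV^*),\qquad H^i(\Gamma;IH^k(\Delta))\cong H^{k+i}(\Gamma;\Lambda^kV^*). \tag{5.1.1}$$

Now assume that the action is free. Filtering by skeletons gives
$$\dim(L^j)^\Gamma=\binom n{k-j}\sum_{\sigma\ne o\ \bmod\Gamma}\dim\big(\mathcal E_{(\sigma,\partial\sigma)}\big)^j.$$
By (A2), $\sum_j(-1)^{k-j}\dim(L^j)^\Gamma=h_k$. The formula follows by taking Euler characteristics. ∎

If $\Omega$ contains no line, the correction terms vanish up to the middle degree.

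**5.2 Theorem (Vanishing).** *For a periodic fan with $U=0$, we have $b_{j,k}=0$ whenever $j<\min(k,n-k)$.*

*Proof:* The assertion concerns only $\Omega$ and $\Gamma$. By Lemma 1.3, we may therefore take $\Delta=T$ simplicial, with a negative invariant polarization $f$, and use $\psi=-f$. By (3.2.1) and Theorem 4.2, Lemma 4.1(ii) applies to $C^\bullet$ with $c=-1$.

The sequence (3.1.2) is a $\Gamma$-acyclic resolution of $H(T)$. Together with (5.1.1), it shows for $p,q\ge1$ that the cohomology of $(C^\bullet,d)$ at $C^p$ in degree $q$ is $H^{q+p-1}(\Gamma;\Lambda^qV^*)$. Hence
$$b_{i,q}=0\qquad\text{for}\quad i\ge q\ge1,\quad i+q\ge n.$$

The group $\Gamma$ acts properly and cocompactly on the contractible $(n-1)$-manifold $\Omega/\mathbf R_{>0}$, with orientation character $\det$. Poincaré duality for $\Gamma$ gives $b_{j,k}=b_{n-1-j,\,n-k}$, and the assertion follows. ∎

Vanishing theorems of this type are known by analytic methods for lattices [BoWa] and for Hessian manifolds [Sh]. For closed hyperbolic manifolds of dimension at least 3, the case $j=1$, $k=2$ is Calabi–Weil rigidity.

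**5.3 Corollary (Lefschetz Inequalities).** *Let $(\Delta,\Gamma)$ be a periodic fan that has a polarization, with $\Gamma$ acting freely on the non-zero cones.*

* (i) *If $\Omega$ contains no line, then $\dim IH^k(\Delta,\Gamma)=h_k$ for $k\le n/2$, and*
$$0=h_0\le h_1\le\dots\le h_{\lfloor n/2\rfloor}.$$
* (ii) *If $\Omega$ and $\Gamma$ are as in Example 1.2(ii), and $r=n-1$, then*
$$\dim IH^k(\Delta,\Gamma)=h_k-\frac1r\binom rk\binom r{k-1}.$$
*These numbers are non-negative, symmetric under $k\mapsto n-k$, and unimodal.*

*Proof:* Part (i) follows from Theorems 1.5, 5.1 and 5.2.

For (ii), consider the extension
$$0\to\Lambda^{k-1}U^*\to\Lambda^kV^*\to\Lambda^kU^*\to0,$$
whose outer terms are trivial $\Gamma$-modules. We have $H^j(\Gamma;\mathbf R)=\Lambda^jU^*$. Up to sign, the connecting map
$$\Lambda^jU^*\otimes\Lambda^kU^*\to\Lambda^{j+1}U^*\otimes\Lambda^{k-1}U^*$$
is a root vector of $\mathfrak{sl}_2$ acting on $\Lambda(U^*\otimes\mathbf R^2)$. It is therefore injective for $j<k$. In that range,
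$$b_{j,k}=\binom rj\binom r{k-1}-\binom r{j-1}\binom rk.$$
The alternating sum in Theorem 5.1 thus equals
$$\binom{r-1}{k-1}\binom r{k-1}-\binom{r-1}{k-2}\binom rk=\frac1r\binom rk\binom r{k-1}.$$
Now apply Theorem 1.5. ∎

For example, let $n\ge4$ in case (i). If the tessellation of the quotient manifold has $a_0$ vertices and $a_1$ edges, then $h_1\le h_2$ reads
$$a_1+\sum_{2\text{-cells }F}\big(\#\{\text{sides of }F\}-3\big)\;\ge\;n\,a_0 .$$
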